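\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[On residually reducible modularity lifting]{On residually reducible modularity lifting over imaginary quadratic fields: a short proof and its limits}
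\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a modularity lifting theorem of Berger and Klosin over imaginary quadratic fields under one additional hypothesis, namely that each modular residual extension lifts to its own Hecke algebra (Theorem \ref{main}). The proof uses no deformation rings, and it removes the original finiteness and residual modularity assumptions. The additional hypothesis is asserted in the original paper. We show by an example that the proof given there is incorrect, and that the theorem as printed does not follow from the properties of Galois representations which that proof uses (Theorem \ref{counter}). We also treat two situations in which the hypothesis is not needed (Theorem \ref{main2}).
\end{abstract}

\maketitle

\section{Introduction}

Let $p>3$ be a prime, $F$ an imaginary quadratic field and $G_\Sigma$ the Galois group of its largest extension unramified away from a finite set $\Sigma$. Fix a large $p$-adic field $E$ with integers $\Oo$, uniformizer $\varpi$ and residue field $\bfF$. Let $\Psi:G_\Sigma\to\Oo^\times$ be an anticyclotomic character with Hodge--Tate weights $\pm1$ and reduction $\chi$. The weight two cusp forms of a suitable level which are congruent to the corresponding Eisenstein series give, after a twist, a finite set $\Pi$ of irreducible representations $\rho$ with $\ov\rho^{\rm ss}\cong1\oplus\chi$. Write $\bfT$ for their Hecke algebra, $J$ for its Eisenstein ideal and $H$ for the Selmer group $H^1_\Sigma(F,\Psi^{-1}\otimes E/\Oo)$. The congruences of Berger \cite{B09} and the bound predicted by the Bloch--Kato conjecture combine to give
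\begin{equation}\label{ineq}
\#H\le\#\bfT/J.
\end{equation}
Our subject is the passage from \eqref{ineq} to the modularity of an irreducible crystalline $\rho$ with $\ov\rho^{\rm ss}\cong1\oplus\chi$.

Over totally real fields there are general theorems of this type, due to Skinner and Wiles \cite{SW99} and recently to Dotto and Thorne \cite{DT26}. Over $F$, Berger and Klosin treated cyclic $H$ in \cite{BK13}, and in \cite{BK15} they set out to remove that restriction. Each member of $\Pi$ has a non-split reduction $\tau=\left[\begin{smallmatrix}1&*\\0&\chi\end{smallmatrix}\right]$, which determines a line in $H[\varpi]$. These reductions and lines are called \emph{modular}. The main theorem of \cite{BK15} is its Theorem 8.2. It assumes that the modular lines are exactly the coordinate axes of some basis of $H[\varpi]$ (a ``projectively unique modular basis''), and that each modular $\tau$ has finitely many crystalline deformations to characteristic zero. It concludes that these deformations are modular.

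We do not obtain that theorem exactly as printed. Let $\bfT_\tau$ be the quotient of $\bfT$ belonging to the forms with reduction $\tau$. We need the following hypothesis, which concerns only the finitely many forms in $\Pi$.
\begin{itemize}
\item[(L)] Each modular $\tau$ lifts to a representation into $\GL_2(\bfT_\tau)$ whose trace is the one given by the forms with reduction $\tau$.
\end{itemize}
According to \cite[Theorem 6.2]{BK15}, (L) always holds. However, the proof rests on Lemma 4.6 of that paper, and the proof of that lemma contains an error. In section \ref{example} we construct a profinite group and a class of ``crystalline'' modules which satisfy the assumptions of \cite{BK15}, and for which (L) and all three of its main results (Theorems 8.1, 8.2 and 8.5) fail. The example is not arithmetic, so it does not disprove those statements for $G_\Sigma$. It shows that proving them requires further arithmetic input.

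Given (L), our theorem is stronger than the original. We assume neither finiteness nor that the reduction of $\rho$ is modular, and the modular lines need only be linearly independent. We also prove modularity without (L) in two cases. One is $\rk_\Oo\bfT=\dim_\bfF H[\varpi]$, which is the criterion for projective uniqueness offered in \cite[Remark 8.4]{BK15}. The other is a self-dual case, in which $H$ may have any number of generators.

Let us describe the argument. For any finite set of representations the Eisenstein ideal is a product $J=BC$, where $B$ and $C$ are generated by the off-diagonal matrix entries, and the duals of $B/JB$ and $C/JC$ embed into $H$. There are then two steps. First, under (L), independence of the modular lines makes $B$, and hence $J$, a direct sum over these lines. Then $\#\bfT/J$ is only the \emph{largest} of the individual congruence numbers, so \eqref{ineq} forces $H$ to be cyclic (Proposition \ref{collapse}). In particular $B\cong C$. Second, when $B\cong C$, a non-modular $\rho$ cuts out a proper submodule of $B/JB$ whose order is still at least $\#\bfT/J$, which contradicts \eqref{ineq} (Proposition \ref{key}). These two steps replace the deformation and pseudo-deformation rings of \cite{BK15}, its three applications of Urban's theorem \cite{U01}, the inequality of \cite{BKK14} and the isomorphism criterion of \cite{BK13}.

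The material of section \ref{lattices} is standard, though we prove it in full. It goes back to Ribet \cite{R76} and Mazur and Wiles \cite{MW84}, and we use the form given to it by Urban \cite{U01} and by Bella\"iche and Chenevier \cite{BC09}. That self-duality gives $B\cong C$ is taken from \cite[\S1.8]{BC09} and \cite[\S2]{BK13}. Proposition \ref{key} is a pointwise relative of the numerical criterion of Wiles \cite{W95} and Lenstra \cite{L95}, and its cyclic case recovers the modularity statement of \cite{BK13}. The closest precedents for Proposition \ref{collapse} known to us are \cite[\S3]{BK19} and \cite[\S7]{BBK25}. The former deduces principality of $J$ from projective uniqueness and principality of its images in the $\bfT_\tau$. The latter relates principality of an Eisenstein ideal to cyclicity of a Selmer group.

Sections \ref{setup}--\ref{example} deal with an arbitrary profinite group. We return to $F$ in section \ref{imag} and state the theorems in section \ref{result}. For Theorem \ref{main} alone, the reader can pass from Proposition \ref{collapse} directly to section \ref{imag}.

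\section{Representations and Selmer groups}\label{setup}

Let $G$ be a profinite group and $\Psi:G\to\Oo^\times$ a character with reduction $\chi$. All actions are continuous, and $\len$ denotes length over $\Oo$. Fix a class of finite $\Oo[G]$-modules, called \emph{crystalline}, which is closed under isomorphisms, finite direct sums and subquotients. A representation over $E$ is crystalline if the finite quotients of one, and hence of every, stable lattice are crystalline. The next two assumptions are in force throughout.

\begin{assumption}\label{rigid}
The characters $1$ and $\Psi$ are crystalline. Over any finite local $\Oo$-algebra with residue field $\bfF$ they are the only crystalline characters lifting $1$ and $\chi$ respectively.
\end{assumption}

\begin{assumption}\label{conj}
There is an automorphism $\kappa$ of $G$ with $\kappa^2=1$ and $\Psi\circ\kappa=\Psi^{-1}$, such that $M\mapsto M^*:=(M\circ\kappa)\otimes\Psi$ preserves crystalline modules. There is $\sigma\in G$ with $\kappa(\sigma)=\sigma^{-1}$ and $\chi(\sigma)\ne1$.
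\end{assumption}

\subsection{Selmer groups}
Put $W=(E/\Oo)(\Psi^{-1})$. On an extension of $(\Oo/\varpi^n)[G]$-modules
$$0\to\varpi^{-n}\Oo/\Oo\to M\to(\Oo/\varpi^n)(\Psi)\to0$$
the group acts by $\left[\begin{smallmatrix}1&\Psi\xi\\0&\Psi\end{smallmatrix}\right]$ for a cocycle $\xi:G\to W$. We fix a \emph{finite} submodule $H\subset H^1(G,W)$ which contains the class of $\xi$ whenever $M$ is crystalline. Since $W^G=0$, we may regard $H[\varpi]$ as a subspace of $H^1(G,\chi^{-1})$.

\subsection{Normalized bases}
Let $\Phi$ be the set of isomorphism classes of irreducible crystalline $\rho:G\to\GL_2(E)$ with $\ov\rho^{\rm ss}\cong1\oplus\chi$. By Ribet's lemma \cite[Proposition 2.1]{R76}, each $\rho\in\Phi$ has a stable lattice with non-split reduction $\left[\begin{smallmatrix}1&*\\0&\chi\end{smallmatrix}\right]$. By Hensel's lemma we may also take $\rho(\sigma)$ to be diagonal. We call such a basis \emph{normalized} and fix one for each $\rho$.

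Two normalized bases differ by a diagonal matrix, so their upper right entries differ by a constant factor. This factor is a unit, because in both bases these entries generate the unit ideal. Hence the reduction $\tau_\rho$ is well defined up to isomorphism. Its class spans a line $\ell_\rho\subset H[\varpi]$, and $\tau_\rho\cong\tau_{\rho'}$ if and only if $\ell_\rho=\ell_{\rho'}$.

\section{The rings $T_X$ and the lattices $B_X$, $C_X$}\label{lattices}

For a finite non-empty set $X\subset\Phi$, write the product of its members as
$$\rho_X=\begin{bmatrix}a&b\\c&d\end{bmatrix}:G\to\GL_2(\Oo^X).$$
Let $T_X\subset\Oo^X$ be the $\Oo$-algebra generated by the $\tr\rho_X(g)$, and let $J_X$ be its ideal generated by the $\tr\rho_X(g)-1-\Psi(g)$. Let $B_X,C_X\subset\Oo^X$ be the $T_X$-modules generated by the $b(g)$ and by the $c(g)$. For $Y\subset X$, projection maps each of these four objects onto the corresponding one for $Y$. We drop the subscript when no confusion can arise. Put
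$$\delta(X)=\len(T_X/J_X),\qquad\delta(\emptyset)=0.$$

We have $T=\Oo+J$ and $J\subset\varpi\Oo^X$. So $T$ is a complete local ring with maximal ideal $\fm=\varpi\Oo+J$, and $\delta(X)$ is the least $n$ with $\varpi^n\in J$. Distinct members of $X$ have distinct traces, so $T\otimes E=E^X$. Therefore a $T$-submodule of $\Oo^X$ on which no coordinate vanishes identically is a lattice in $E^X$. By irreducibility this applies to $B$, $C$ and $BC$.

\begin{lemma}\label{product}
One has $J=BC$. The functions $a$ and $d$ take values in $T$, with $a\equiv1$ and $d\equiv\Psi$ modulo $J$.
\end{lemma}

\begin{proof}
As $p$ is odd, the characteristic polynomial of $\rho_X(\sigma)$ has coefficients in $T$. By Hensel's lemma its roots $a(\sigma)$ and $d(\sigma)$ lie in $T$, and their difference is a unit. So $\rho_X(T[G])$ contains $\diag(1,0)$. Since all its traces lie in $T$, we get
$$\rho_X(T[G])=\begin{bmatrix}T&B\\C&T\end{bmatrix}.$$
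In particular $I=BC$ is an ideal of $T$. It has finite index, and it is proper because $C\subset\varpi\Oo^X$. The columns $T\oplus C$ and $B\oplus T$ are stable lattices in $\bigoplus_{\rho\in X}\rho$. Their quotients by $I\oplus C$ and $B\oplus I$ are the characters $a$ and $d$ modulo $I$, which are therefore crystalline. Assumption \ref{rigid} gives $a\equiv1$ and $d\equiv\Psi$ modulo $I$. Thus $J\subset I$.

Conversely, let $\beta\in B$ and $\gamma\in C$. Choose $e,x,y\in T[G]$ with images $\diag(1,0)$, $\left[\begin{smallmatrix}0&\beta\\0&0\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&0\\\gamma&0\end{smallmatrix}\right]$. The element $e(xy-yx)$ has trace $\beta\gamma$ and is killed by the characters $1$ and $\Psi$ of $T[G]$. Hence $\beta\gamma\in J$.
\end{proof}

Write $M^\vee=\Hom_\Oo(M,E/\Oo)$.

\begin{lemma}\label{embed}
Sending $f$ to the class of $\Psi^{-1}\cdot(f\circ b)$ defines an injection $(B/JB)^\vee\to H$. There is also an injection $(C/JC)^\vee\to H$.
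\end{lemma}

\begin{proof}
Let $\mL=B\oplus T$ and $n=\delta(X)$. By Lemma \ref{product}, the crystalline module $\mL/J\mL$ is an extension of $(\Oo/\varpi^n)(\Psi)$ by the trivial module $B/JB$, with cocycle $\Psi^{-1}b$. Its push-out along $f$ is a quotient of $\mL/J\mL\oplus\varpi^{-n}\Oo/\Oo$, so it is crystalline and its class lies in $H$.

Suppose that $\Psi^{-1}\cdot(f\circ b)$ is the coboundary of $w\in W$. Evaluating at $\sigma$ gives $w=0$. So $f$ kills all the $b(g)$. These span $B/JB$ over $\Oo$, so $f=0$.

For the second injection take $\mL'=T\oplus C$ and argue in the same way with $(\mL'/J\mL')^*$. This is an extension of $(\Oo/\varpi^n)(\Psi)$ by the trivial module $C/JC$, with cocycle $c\circ\kappa$.
\end{proof}

We write $H_X\subset H$ for the image of $(B_X/J_XB_X)^\vee$. For $\rho\in X$, the functional $\beta\mapsto\varpi^{-1}\beta_\rho\bmod\Oo$ maps to a generator of $\ell_\rho$. Thus $\ell_\rho\subset H_X$.

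\begin{lemma}\label{fitting}
Let $N\subset E^X$ be a $T$-stable lattice, $n=\len(N/JN)$ and $s=\dim_\bfF N/\fm N$. Then $\varpi^n\in\varpi J+J^s$. In particular $\delta(X)\le\len(N/JN)$.
\end{lemma}

\begin{proof}
Write $N/JN=\bigoplus_{i=1}^s(\Oo/\varpi^{n_i})v_i$ with $n_i\ge1$ and $v_i\in N$. The $v_i$ generate $N$ by Nakayama's lemma, so $\varpi^{n_i}v_i=\sum_jx_{ij}v_j$ with $x_{ij}\in J$. The determinant of $\diag(\varpi^{n_i})-(x_{ij})$ kills $N$ and hence is zero. Expanding it gives the claim.
\end{proof}

\section{Bounding the size of $T_\Pi/J_\Pi$}\label{bounding}

In this section and the next we fix a finite set $\Pi\subset\Phi$ satisfying the following.

\begin{assumption}\label{bound}
One has $\len H\le\delta(\Pi)$.
\end{assumption}

\begin{prop}\label{key}
Let $\rho\in\Phi$ and $X=\Pi\cup\{\rho\}$. If $C_X=\lambda B_X$ for some $\lambda\in(E^X)^\times$, then $\rho\in\Pi$.
\end{prop}

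\begin{proof}
Suppose that $\rho\notin\Pi$, and write $B=B_X$, $J=J_X$. Let $B'\subset B$ be the kernel of the $\rho$-coordinate. It is a $T_\Pi$-stable lattice in $E^\Pi$, and $JB'=J_\Pi B'$. Choose $\beta\in B$ with $\beta_\rho=1$, so that $B=\Oo\beta+B'$. Since $J=\lambda B^2$, we have
$$JB=\lambda B^3=\Oo\lambda\beta^3+JB'.$$
The $\rho$-coordinate of $\lambda\beta^3$ is non-zero, so $JB\cap B'=JB'$. Thus $B'/JB'$ is a submodule of $B/JB$. It does not contain the class of $\beta$, because $J\subset\varpi\Oo^X$. Lemmas \ref{fitting} and \ref{embed} now give
$$\delta(\Pi)\le\len(B'/JB')<\len(B/JB)\le\len H,$$
the first inequality being trivial if $\Pi=\emptyset$. This contradicts Assumption \ref{bound}.
\end{proof}

\begin{cor}\label{cyclic}
If $H$ is a cyclic $\Oo$-module, then $\Phi=\Pi$.
\end{cor}

\begin{proof}
For every $X$, Lemma \ref{embed} and Nakayama's lemma show that $B_X$ and $C_X$ each have one generator. These generators are invertible in $E^X$, since they generate lattices. So Proposition \ref{key} applies.
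\end{proof}

\begin{cor}\label{selfdual}
Let $\rho\in\Phi$. If $r^*\cong r$ for every $r\in\Pi\cup\{\rho\}$, then $\rho\in\Pi$.
\end{cor}

\begin{proof}
The matrices $r(\sigma)$ and $r^*(\sigma)=\Psi(\sigma)r(\sigma)^{-1}$ are diagonal, with reductions $\diag(1,\chi(\sigma))$ and $\diag(\chi(\sigma),1)$. A matrix conjugating $r$ to $r^*$ is therefore antidiagonal. So for $X=\Pi\cup\{\rho\}$ there is $\lambda\in(E^X)^\times$ with $\Psi(g)c(\kappa g)=\lambda b(g)$ for all $g$. Hence $C_X=\lambda B_X$.
\end{proof}

\section{Modular extensions}\label{extensions}

We call $\tau_\rho$ and $\ell_\rho$ \emph{modular} when $\rho\in\Pi$. Let $\ell_1,\dots,\ell_m$ be the distinct modular lines, $\tau_1,\dots,\tau_m$ the corresponding residual representations, and $\Pi=\Pi_1\sqcup\dots\sqcup\Pi_m$ the resulting partition. We abbreviate the subscript $\Pi_i$ to $i$, and objects without a subscript belong to $\Pi$. Hypothesis (L) now reads as follows.
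\begin{itemize}
\item[(L)] For each $i$ there is a representation $G\to\GL_2(T_i)$ with trace $\tr\rho_{\Pi_i}$ and reduction $\tau_i$.
\end{itemize}

\begin{prop}\label{collapse}
If the modular lines are linearly independent and \textup{(L)} holds, then $H$ is cyclic.
\end{prop}

\begin{proof}
If $\Pi=\emptyset$, then $H=0$, so assume that $m\ge1$. Conjugate the representation in (L) over $T_i$ so that $\sigma$ acts diagonally and the reduction stays upper triangular. Its coordinates are then the members of $\Pi_i$ in normalized bases. Using these bases, $B_i$ is an ideal of $T_i$ containing a unit, so $B_i=T_i$. Hence $H_i$ is cyclic of length $\delta(\Pi_i)$, and $H_i[\varpi]=\ell_i$.

Since the $\ell_i$ are independent, the map $\bigoplus_i(B_i/J_iB_i)^\vee\to H$ is injective. It factors through $(B/JB)^\vee$, so by duality $B/JB\to\bigoplus_iB_i/J_iB_i$ is surjective. By Nakayama's lemma, $B=\bigoplus_iB_i$ inside $\Oo^\Pi=\bigoplus_i\Oo^{\Pi_i}$. Multiplying by $C$ gives
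$$J=\bigoplus_iB_iC_i=\bigoplus_iJ_i.$$
So $\varpi^n\in J$ as soon as $\varpi^n\in J_i$ for every $i$, and
$$\len H\le\delta(\Pi)=\max_i\delta(\Pi_i)=\max_i\len H_i.$$
Thus $H=H_i$ for some $i$.
\end{proof}

The rest of this section does not use (L). Theorem 8.1 of \cite{BK15} asserts that the modular lines span $H[\varpi]$. The next statement is what our assumptions give in that direction.

\begin{prop}\label{span}
Suppose that $H\neq0$. Then $H_\Pi=H$, and every non-split extension with class in $H[\varpi]$ is a quotient of the lattice $B\oplus T$ in $\bigoplus_{\rho\in\Pi}\rho$. The modular lines span $H[\varpi]$ if and only if $B\cap\varpi\Oo^\Pi=\fm B$.
\end{prop}

\begin{proof}
By Lemma \ref{fitting} we have $\len H\le\delta(\Pi)\le\len H_\Pi$, so $H_\Pi=H$. Thus $H[\varpi]$ is the dual of $B/\fm B$. The extension given by a non-zero functional $f$ on $B$ which kills $\fm B$ is $(B\oplus T)/(\ker f\oplus\fm)$. The modular lines are spanned by the coordinate functionals modulo $\varpi$, and the common kernel of these is $B\cap\varpi\Oo^\Pi$.
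\end{proof}

\begin{lemma}\label{principal}
If $J_X$ is principal, then $H_X$ is cyclic of length $\delta(X)$.
\end{lemma}

\begin{proof}
As $T_X$ is local, $J_X$ is generated by one product $\beta\gamma$ with $\beta\in B_X$ and $\gamma\in C_X$. Both factors are invertible in $E^X$. From $B_X\gamma\subset T_X\beta\gamma$ we get $B_X=T_X\beta\cong T_X$.
\end{proof}

\begin{prop}\label{rank}
If $\#\Pi\le\dim_\bfF H[\varpi]$, then $H$ is cyclic.
\end{prop}

\begin{proof}
We may assume that $s=\dim_\bfF H[\varpi]\ge1$. Put $n=\delta(\Pi)$. By the proof of Proposition \ref{span}, $\len(B/JB)=n$ and $\dim_\bfF B/\fm B=s$. Lemma \ref{fitting} gives $\varpi^n\in\varpi J+J^s$, while $\varpi^n\notin\varpi J$ by minimality of $n$. So $J^s\not\subset\varpi J$. By Nakayama's lemma, the images of $J,J^2,\dots,J^{s+1}$ in $J/\varpi J$ decrease strictly. This space has dimension $\#\Pi\le s$, so each step has dimension one. The first step is $J/\fm J$. Hence $J$ is principal, and $H=H_\Pi$ is cyclic by Lemma \ref{principal}.
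\end{proof}

\begin{rem}\label{second}
Theorem 8.5 of \cite{BK15} replaces projective uniqueness by the condition $\varpi H=0$. Its proof uses the assertion \cite[Theorem 6.2 and Proposition 7.1]{BK15} that $J_X$ is principal when the members of $X$ have the same reduction. Whenever $J_X$ is principal the conclusion is immediate. Indeed, Lemma \ref{principal} gives $\delta(X)\le1$. On the other hand, a generator of $J_X$ lies in $\varpi\Oo^X$, and taking its determinant on $T_X$ gives $\delta(X)\ge\#X$. So $X$ cannot contain both a modular and a non-modular representation. The principality assertion, however, fails in the example below.
\end{rem}

\section{The need for an additional hypothesis}\label{example}

\begin{thm}\label{counter}
Each of the following situations occurs for data satisfying Assumptions \ref{rigid}, \ref{conj} and \ref{bound}, with $\Phi$ finite and $H\cong\bfF^2$.
\begin{enumerate}[\upshape(i)]
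\item There are exactly two modular lines, and some $\rho\in\Phi\setminus\Pi$ has modular reduction $\tau_\rho$.
\item There is exactly one modular line.
\end{enumerate}
\end{thm}

In case (i) there is a projectively unique modular basis and $\varpi H=0$, yet modularity lifting fails. In case (ii) there is no modular basis.

\begin{proof}
\emph{The representations.} Let $G$ be the free profinite group on $\sigma,g_0,g_1,h_0,h_1$, and let $\zeta\in\Oo$ be a primitive $(p-1)$th root of unity. Put $\Psi(\sigma)=\zeta$ and $\Psi(g_i)=\Psi(h_i)=1$. Let $\kappa$ invert $\sigma$ and exchange $g_i$ with $h_i$. If $y,z\in\Oo$ are each congruent to $0$ or $1$, then $u=1+y^3+z^3$ is a unit, as $p>3$. Define $\rho_{y,z}$ by
$$\sigma\mapsto\begin{bmatrix}1&0\\0&\zeta\end{bmatrix},\qquad
g_i\mapsto\begin{bmatrix}1&y^i\\0&1\end{bmatrix},\qquad
h_i\mapsto\begin{bmatrix}1&0\\\varpi u^{-1}z^i&1\end{bmatrix}\qquad(i=0,1),$$
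where $y^0=z^0=1$. Neither eigenline of $\sigma$ is stable, so $\rho_{y,z}$ is absolutely irreducible. An isomorphism between two of these representations must be diagonal, so they are pairwise non-isomorphic. Likewise, two of their reductions are isomorphic exactly when the values of $y$ are congruent. Exchanging and rescaling the basis vectors shows that $\rho_{y,z}^*\cong\rho_{z,y}$.

Let $D=\{0,\varpi,1,1+\varpi\}$ in case (i) and $D=\{0,\varpi,2\varpi,3\varpi\}$ in case (ii). Put
$$\Pi=\{\rho_{t,t}\mid t\in D\},\qquad X=\Pi\cup\{\rho_{0,1},\rho_{1,0}\}.$$
Let $S$ be the image of $\Oo[G]$ in the endomorphisms of $1\oplus\Psi\oplus\bigoplus_{\rho\in X}\rho$. Call a finite module crystalline if $\Oo[G]$ acts on it through $S$. The operation $*$ permutes the summands, so Assumption \ref{conj} holds. The summands are the only simple $S\otimes E$-modules, so $\Phi=X$.

\emph{Characters.} In $S$ the element $e=(\sigma-\zeta)/(1-\zeta)$ is idempotent, and
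\begin{equation}\label{relations}
g_i-1=e(g_i-1)(1-e),\qquad h_i-1=(1-e)(h_i-1)e.
\end{equation}
A homomorphism from $S$ to a commutative local $\Oo$-algebra therefore sends $g_i$ and $h_i$ to $1$, and $\sigma$ to $1$ or $\zeta$. This gives Assumption \ref{rigid}.

\emph{The Selmer group.} Regard $t$ as a function on $D$, and $y,z,u$ as functions on $X$. The ring $A=\Oo[t]\subset\Oo^D$ is free on $1,t,t^2,t^3$. Let $V\subset\Oo^X$ be the $\Oo$-span of the $y^jz^k$ with $0\le j\le2$ and $0\le k\le1$. Its restriction to $\Pi$ is $A$. It contains $(z-y)(1-y)$ and $(y-z)y$, which are the characteristic functions of the two remaining points. So $V=A\times\Oo\times\Oo$ is a ring. It contains $y$ and $z$, and hence $uy^i$.

The element $(g_j-1)(h_k-1)(g_l-1)$ acts as zero on $1\oplus\Psi$. Its only non-zero entry in $\rho_X$ is the upper right one, which is $\varpi u^{-1}y^{j+l}z^k$. Since $uy^i\in V$, it follows that in $S$
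\begin{equation}\label{cubic}
\varpi(g_i-1)\in\sum_{j,k,l}\Oo\,(g_j-1)(h_k-1)(g_l-1).
\end{equation}
Let $M$ be a crystalline extension as in section \ref{setup}. Split it as an $\Oo$-module by means of $e$, so that its cocycle satisfies $\xi(\sigma)=0$. The element $h_i-1$ maps $M$ into the submodule $eM$, and by \eqref{relations} also into $(1-e)M$. So it acts as zero and $\xi(h_i)=0$. Then \eqref{cubic} gives $\varpi\xi(g_i)=0$. Hence the module $H$ generated by all these classes embeds into $\bfF^2$ by evaluation at $g_0$ and $g_1$. The reductions of $\rho_{0,1}$ and $\rho_{1,0}$ show that $H\cong\bfF^2$.

\emph{The congruence module.} The representation $\rho_\Pi$ takes values in $\GL_2(A)$. Modulo $\varpi A$ it is upper triangular with diagonal entries in $\bfF$, so $T_\Pi\subset\Oo+\varpi A$. By Lemma \ref{product}, $J_\Pi$ is generated by the $\varpi u^{-1}t^k$ with $0\le k\le2$. Therefore
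$$J_\Pi\subset\varpi u^{-1}(\Oo+\Oo t+\Oo t^2+\varpi A).$$
On $\Pi$ we have $u=1+2t^3$, which does not lie in the module in parentheses. So $\varpi\notin J_\Pi$ and $\delta(\Pi)\ge2=\len H$. This is Assumption \ref{bound}.

Finally, the modular lines correspond to the residues of the elements of $D$. The representation $\rho_{0,1}\notin\Pi$ has the same reduction as $\rho_{0,0}\in\Pi$.
\end{proof}

\begin{rem}\label{errors}
These data satisfy the analogues of Assumptions 2.4, 2.5, 2.16 and 4.2 of \cite{BK15}, with $L=\varpi^2$. Two steps of that paper break down.

Its Lemma 4.6 identifies $\mL\otimes_T\bfF$, where $\mL=B\oplus T$, with the image of $\mL$ under coordinatewise reduction. This would give $B\cap\varpi\Oo^X=\fm B$. The proof rewrites $v\otimes1$ as $(v/\varpi)\otimes\varpi$, but $v/\varpi$ need not belong to $\mL$. For $Y=\{\rho_{0,0},\rho_{\varpi,\varpi}\}$, the elements of $T_Y$ have coordinates congruent modulo $\varpi^2$, while $B_Y$ is generated by $(1,1)$ and $(0,\varpi)$. So $B_Y$ is not cyclic, and (L) fails in case (i). Theorems 6.2 and 8.1 of \cite{BK15} both depend on this lemma.

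Its Proposition 7.1 deduces principality of the ideal of reducibility by treating $\rho$ and $\rho^*$ as extensions in opposite directions over one algebra. But the identification of their two algebras also exchanges the two residual characters. For $Y=\{\rho_{0,0},\rho_{0,1}\}$ one has $B_Y=T_Y$, and yet $J_Y=\varpi\Oo\times\varpi\Oo$ is not principal.
\end{rem}

\section{Imaginary quadratic case}\label{imag}

We adopt the setting of \cite[\S\S7--8]{BK15}. Thus $F$ is imaginary quadratic of discriminant $d_F$, the prime $p>3$ does not divide $d_F\,\#{\rm Cl}_F$, and no prime factor of $d_F$ is $\pm1$ modulo $p$. Let $\phi$ be an unramified Hecke character of infinity type $z^2$. Put $\Psi=\phi_\fp\epsilon$, where $\phi_\fp$ is the Galois character attached to $\phi$ and $\epsilon$ is the cyclotomic character. Then $\Psi$ is anticyclotomic and crystalline, and its Hodge--Tate weights $w_j$ at the two embeddings $j:F\to E$ are $1$ and $-1$.

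\subsection{The Hecke algebra}
Write $\phi=\phi_1/\phi_2$ with $\phi_1,\phi_2$ of infinity types $z,z^{-1}$. Let $\Sigma$ be a finite set of primes, stable under complex conjugation, which contains the divisors of $pd_F$ and of the conductor $\mathfrak M$ of $\phi_1$. Assume that $N\fq\not\equiv1\pmod p$ for $\fq\in\Sigma$.

Consider the weight two cusp forms over $F$ with central character $\phi_1\phi_2$ and level $\{k\in\GL_2(\widehat{\Oo}_F)\mid\det k\equiv1\bmod\mathfrak M\}$. The Hecke operators $T_\fq$ with $\fq\notin\Sigma$ generate a reduced $\Oo$-algebra. Its Eisenstein ideal is generated by the elements
$$T_\fq-\phi_1(\varpi_\fq)N\fq-\phi_2(\varpi_\fq).$$
Let $\bfT$ be the localization at the maximal ideal containing these elements, or zero if there is none, and let $J\subset\bfT$ be the ideal they generate. We use two published results.

\begin{thm}[{\cite[Theorem 14]{B09}}]\label{berger}
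The characters $\phi_1,\phi_2$ can be chosen so that $\#\bfT/J\ge\#\Oo/L^{\rm int}(0,\phi)$, and so that every prime dividing their conductors is either ramified, or inert and not $\pm1$ modulo $p$. Here $L^{\rm int}(0,\phi)$ is the integrally normalized $L$-value.
\end{thm}

\begin{thm}[{\cite{T94}, \cite[Theorem 1.1]{BH07}}]\label{galois}
Each cuspidal representation $\pi$ occurring in the above space has an absolutely irreducible Galois representation $\rho_\pi:G_\Sigma\to\GL_2(E)$ such that $\tr\rho_\pi({\rm Frob}_\fq)$ is the eigenvalue of $T_\fq$ for all $\fq\notin\Sigma$.
\end{thm}

Here and below $\phi_1,\phi_2$ are the characters of \cite{B09}. Let $\Pi$ be the set of the $\rho_\pi\otimes\phi_{2,\fp}^{-1}$ for the $\pi$ belonging to $\bfT$. The eigenvalues embed $\bfT$ into $\Oo^\Pi$, sending $T_\fq$ to $\phi_2(\varpi_\fq)\tr\rho_\Pi({\rm Frob}_\fq)$. Submodules of $\Oo^\Pi$ are closed, so the Chebotarev density theorem gives
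\begin{equation}\label{hecke}
\bfT=T_\Pi,\qquad J=J_\Pi,\qquad\rk_\Oo\bfT=\#\Pi.
\end{equation}

\subsection{The crystalline condition}
As in \cite{BK15}, crystalline representations are understood to have weights in a fixed Fontaine--Laffaille interval $[k,k+p-2]$. For $\Psi$ to qualify, this interval must contain $[-1,1]$. We use the following standard facts from \cite{FL82} and \cite[\S2.1]{DFG04}; see also \cite[\S5]{BK13}.
\begin{itemize}
\item Subquotients of lattices in such representations are Fontaine--Laffaille. Their weights at each embedding depend only on the Galois module, are additive in exact sequences of finite modules, and are preserved by reduction of a lattice.
\item A Fontaine--Laffaille module whose weights are all zero is unramified.
\item A Fontaine--Laffaille extension of $\Oo/\varpi^n$ by $W[\varpi^n]$ has its class in the Bloch--Kato subgroup $H^1_f(F_v,W)$, for $v\mid p$.
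\end{itemize}
Let $H=H^1_\Sigma(F,W)$ be the group of classes in $H^1(G_\Sigma,W)$ which lie in $H^1_f$ at each $v\mid p$. Then $H[\varpi]=H^1_\Sigma(F,\chi^{-1})$ by \cite[Proposition 5.8]{BK13}.

For the class of section \ref{setup} we take the finite $\Oo[G_\Sigma]$-modules which, at each $v\mid p$, are subquotients of a lattice in a crystalline representation with weights in $\{0,w_j\}$ at each embedding $j$ inducing $v$. By the first fact, a crystalline $\rho$ with $\ov\rho^{\rm ss}\cong1\oplus\chi$ has the weights of $1\oplus\Psi$. So $\Phi$ contains every irreducible such $\rho$.

\begin{lemma}\label{verify}
Assumptions \ref{rigid} and \ref{conj} hold, and $H$ contains the classes of all crystalline extensions.
\end{lemma}

\begin{proof}
If $M$ is in our class, then both $M$ and $M\otimes\Psi^{-1}$ are Fontaine--Laffaille with weights in $[-1,1]$. The assertion about $H$ follows from the third fact.

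Let $\psi$ be a crystalline lift of $1$, or $\Psi^{-1}$ times a crystalline lift of $\chi$. Its composition factors are trivial, so its weights are zero and it is unramified at $p$. It has $p$-power order, so it is unramified at the other $\fq\in\Sigma$, because $N\fq\not\equiv1\pmod p$. As $p\nmid\#{\rm Cl}_F$, it is trivial. This proves Assumption \ref{rigid}.

Let $\kappa$ be conjugation by a complex conjugation. It exchanges the two embeddings, and so replaces $\{0,w_j\}$ by $\{0,-w_j\}$. Twisting by $\Psi$ restores $\{0,w_j\}$. The characters $\chi$ and $\chi^{-1}$ have different weights, so there is $g$ with $\chi(g)^2\ne1$. Take $\sigma=g\,\kappa(g)^{-1}$.
\end{proof}

\section{Main result}\label{result}

Let $F$, $p$, $\phi$, $\Sigma$ and $\Pi$ be as in section \ref{imag}. We keep the two arithmetic hypotheses of \cite[Theorem 8.2]{BK15}. The first is that the members of $\Pi$ are crystalline. The second is the Bloch--Kato bound
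$$\#H^1_\Sigma(F,\Psi^{-1}\otimes E/\Oo)\le\#\Oo/L^{\rm int}(0,\phi)<\infty.$$
This is Assumption 2.5 of \cite{BK15}. It is phrased there in section 8 in terms of $H^1_f$, for sets $\Sigma$ with $H^1_\Sigma=H^1_f$ (see \cite[Example 7.5]{BK15}).

Let $\rho:G_\Sigma\to\GL_2(E)$ be continuous, irreducible and crystalline at the primes above $p$, with $\ov\rho^{\rm ss}\cong1\oplus\chi$.

\begin{thm}\label{main}
Suppose that $H^1_\Sigma(F,\chi^{-1})$ has a projectively unique modular basis, or more generally that the modular lines are linearly independent. Suppose also that \textup{(L)} holds. Then $\dim_\bfF H^1_\Sigma(F,\chi^{-1})\le1$, and $\rho$ is modular: one has $\rho\cong\rho_\pi\otimes\phi_{2,\fp}^{-1}$ for a cuspidal automorphic representation $\pi$ of $\GL_2(\mathbf A_F)$ belonging to $\bfT$.
\end{thm}

\begin{proof}
Any modular line can be exchanged into a modular basis. So if that basis is projectively unique, its lines are all the modular lines, and these are independent. Lemma \ref{verify} gives the assumptions of section \ref{setup}. Assumption \ref{bound} follows from the Bloch--Kato bound, Theorem \ref{berger} and \eqref{hecke}. Hence $H$ is cyclic by Proposition \ref{collapse}, and $\rho\in\Pi$ by Corollary \ref{cyclic}.
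\end{proof}

\begin{thm}\label{main2}
With no hypothesis on the modular lines and without \textup{(L)}, the representation $\rho$ is modular in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $\rk_\Oo\bfT\le\dim_\bfF H^1_\Sigma(F,\chi^{-1})$;
\item $r^c\otimes\Psi\cong r$ for every $r\in\Pi\cup\{\rho\}$, where $r^c$ is the conjugate of $r$ by complex conjugation.
\end{enumerate}
\end{thm}

\begin{proof}
The assumptions are verified as before. In case (i) apply Proposition \ref{rank} and Corollary \ref{cyclic}. In case (ii) apply Corollary \ref{selfdual}.
\end{proof}

\begin{rem}
We do not know whether Theorems 8.1, 8.2 and 8.5 of \cite{BK15} hold for $G_\Sigma$ in the generality stated there. The last two are expected to be true, as instances of the conjectures of Fontaine--Mazur and Langlands. By Theorem \ref{counter}, none of the three follows from its stated hypotheses using only \eqref{ineq} and the formal properties in section \ref{setup}.
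\end{rem}

\end{document}
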